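\documentclass[11pt, reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\cP{\mathcal{P}}
\def\cF{\mathcal{F}}
\def\bfi{\mathbf{i}}
\def\bfu{\mathbf{u}}
\def\bfb{\mathbf{b}}
\def\bfw{\mathbf{w}}
\def\HC{\textbf{HC}}
\def\one{\mathbf{1}}

\title{On the Hamilton cycle problem in regular digraphs of sublinear degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
How small can the degree $d$ of a regular digraph on $n$ vertices be before Hamiltonicity becomes hard to decide? Patel and Stroh gave a polynomial-time algorithm for \emph{almost} Hamiltonicity of regular graphs of linear degree, and left the exact problem open.

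We show that Hamiltonicity of $d$-regular graphs and digraphs can be decided in time $2^{O((n/d)^2)}n^{O(1)}$ whenever $d\ge n^{1-c}$, where $c>0$ is an absolute constant. The problem is therefore in P for $d\ge n/\sqrt{\log n}$. We also give a matching reduction, which encodes a 3-SAT instance with $N$ clauses in a regular digraph with $n/d=O(\sqrt N)$. So for digraphs the exponent $1/2$ of the logarithm is best possible, unless 3-SAT can be solved in time $2^{O(N^{1-\eps})}$ for some $\eps>0$.
\end{abstract}

\maketitle

\section{Introduction}

The Hamilton cycle problem is a basic NP-complete problem, and neither regularity nor density makes it easy. It is NP-complete for cubic graphs~\cite{GJT}, and for $n$-vertex graphs of minimum degree $\alpha n$ whenever $\alpha<1/2$ (see~\cite{PS}). The two assumptions together are much stronger. Patel and Stroh~\cite{PS} showed that for each $\alpha>0$ one can decide in polynomial time whether a regular graph of degree at least $\alpha n$ has a cycle missing at most $100\alpha^{-2}$ vertices. They left open whether the same is true for Hamilton cycles.

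In this paper we study the exact problem over the whole range of degrees, and look for the place where its complexity changes. Our digraphs have no loops or parallel edges, but may have cycles of length two. A digraph is \emph{$d$-regular} if all in- and outdegrees equal $d$. Graphs are viewed as symmetric digraphs, and logarithms are natural.

\begin{problem}\label{prob}
Given a function $f$, let $\HC(f)$ be the problem of deciding whether a $d$-regular digraph on $n$ vertices with $d\ge n/f(n)$ has a Hamilton cycle. For which $f$ is $\HC(f)$ in P, and for which $f$ is it NP-complete?
\end{problem}

The question of Patel and Stroh is the case of graphs and constant $f$. Our main result allows $f$ to be a small power of $n$.

\begin{theorem}\label{thm:main}
There are an absolute constant $c>0$ and a deterministic algorithm which, given a $d$-regular digraph on $n$ vertices with $d\ge n^{1-c}$, decides whether it is Hamiltonian in time $2^{O((n/d)^2)}n^{O(1)}$.
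\end{theorem}

If $d<n^{1-c}$, then $n\le (n/d)^{1/c}$ and one can use the $2^nn^{O(1)}$-time algorithm of Held and Karp~\cite{HK}. Hence time $2^{(n/d)^{O(1)}}n^{O(1)}$ suffices for \emph{all} regular digraphs.

A regular digraph splits into only $O(n/d)$ well-connected pieces, so the square in Theorem~\ref{thm:main} may look wasteful. Our second result shows that it is not.

\begin{theorem}\label{thm:hard}
There are a constant $C\ge1$ and an algorithm which, given a 3-SAT instance with $N$ clauses and an integer $d\ge C\sqrt N$, constructs in time $(Nd)^{O(1)}$ a $d$-regular digraph on at most $C\sqrt N\,d$ vertices that is Hamiltonian if and only if the instance is satisfiable.
\end{theorem}

The two theorems together give the following answer to Problem~\ref{prob}.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[label=$(\arabic*)$]
\item If $f=O(\sqrt{\log n})$, then $\HC(f)$ is in P.
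\item If $\HC((\log n)^\beta)$ is in P for some $\beta>1/2$, then 3-SAT with $N$ clauses can be solved in time $2^{O(N^{1/(2\beta)})}$.
\item $\HC(n^\eps)$ is NP-complete for every $\eps>0$, whereas $\HC(f)$ can be solved in time $2^{n^{o(1)}}$ if $f=n^{o(1)}$.
\end{enumerate}
\end{corollary}

Thus, if 3-SAT has no algorithm of running time $2^{O(N^{1-\eps})}$ for any $\eps>0$, then polynomial-time solvability ends at $d=n/(\log n)^{1/2+o(1)}$. Under the same assumption the exponent $2$ in Theorem~\ref{thm:main} cannot be lowered, as one sees by taking $d=N^{O(1)}$ in Theorem~\ref{thm:hard}. We do not use the Exponential Time Hypothesis, which has recently been reported to be false (see~\cite{ELSX}). Theorems~\ref{thm:main} and~\ref{thm:hard} themselves are unconditional.

Theorem~\ref{thm:main} applies to graphs, but for graphs we only have the following simpler reduction.

\begin{proposition}\label{prop:graphs}
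Given a cubic graph on $N$ vertices and an odd integer $d\ge5$, one can construct in time $(Nd)^{O(1)}$ a $d$-regular graph on $N(d+2)$ vertices that is Hamiltonian if and only if the cubic graph is.
\end{proposition}

So parts (1) and (3) of Corollary~\ref{cor} hold for graphs as well, and a polynomial-time algorithm for graphs with $d\ge n/(\log n)^\beta$, where $\beta>1$, would decide Hamiltonicity of cubic graphs in time $2^{O(N^{1/\beta})}$. We leave open the range $1/2<\beta\le1$ for graphs.

\subsection{Connectivity and balance barriers}

Two kinds of obstruction have to be detected. A regular digraph may consist of dense pieces with few edges between them, and a Hamilton cycle must reach every piece. Also, if $S$ and $T$ are vertex sets of equal size, then a Hamilton cycle has as many edges from $S$ to the complement of $T$ as from the complement of $S$ to $T$.

These requirements interact. Reaching $t$ small pieces may force $t$ edges of the first kind, and hence $t$ edges of the second kind. This can propagate along a chain of $t$ further pieces, so that about $t^2$ edges between pieces are forced, and these edges must not close a short cycle. Theorem~\ref{thm:hard} exploits this effect. Theorem~\ref{thm:main} rests on the fact that nothing worse can happen.

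\subsection{Related work}

Our plan comes from the work of Gan and Han~\cite{GH} on perfect matchings in dense hypergraphs, which develops the lattice methods of Keevash, Knox and Mycroft~\cite{KKM} and Han~\cite{Han}. They compute a single vertex partition in which atypical vertices are sorted by their robust neighbourhoods. They then show that a perfect matching exists exactly when boundedly many edges can correct the index vector of the vertex set to one generated by robust edges. We carry this idea over to a problem with a global connectivity requirement.

K\"uhn, Lo, Osthus and Staden~\cite{KLOS} partitioned regular graphs of linear degree into robust expanders, and Patel and Stroh~\cite{PS} made the partition algorithmic by spectral methods. Gruslys and Letzter~\cite{GL} constructed path systems that balance such a partition. Lo, Patel and Y{\i}ld{\i}z~\cite{LPY} extended this theory to digraphs. We take from them the use of the bipartite double, the use of flows for balancing, and the way of joining the parts into one cycle (Lemma~\ref{lem:merge}).

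For sublinear degrees, Hamiltonicity has been proved for robust outexpanders by Lo and Patel~\cite{LP}, for connected Cayley graphs of degree $n^{1-c}$ by Bedert, Dragani\'c, M\"uyesser and Pavez-Sign\'e~\cite{BDMP}, and for classes of regular expanders by Brada\v c and Janzer~\cite{BJ}. These results give sufficient conditions rather than decision procedures. We use the first of them as a tool.

\section{A partition lemma and a structural theorem}

\subsection{The bipartite double}

Let $G$ be a digraph on a vertex set $V$. Its \emph{double} is the bipartite graph $B$ on $X:=V^+\cup V^-$, where $V^+$ and $V^-$ are copies of $V$, with an edge $u^+v^-$ for each edge $uv$ of $G$. We identify these two edges, so perfect matchings of $B$ are the same as cycle factors of $G$. For $A\subseteq X$ write $A^\pm:=A\cap V^\pm$.

\begin{definition}
A bipartite graph $J$ with classes $A^+,A^-$ of equal size at least $2$ is \emph{flexible} if the following holds for every bijection $\pi$ between the classes. The digraph obtained by directing all edges from $A^+$ to $A^-$, identifying the pairs of $\pi$ and discarding loops is Hamiltonian.
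\end{definition}

In particular, a flexible graph has a perfect matching.

\subsection{Index vectors and links}

Let $\cP=\{C_1,\dots,C_m\}$ be a partition of $X$, and let $\bfu_1,\dots,\bfu_m$ be the unit vectors of $\mathbb Z^m$. The two copies of a vertex may lie in different parts. An edge $e=uv$ has \emph{type} $(i,j)$ if $u^+\in C_i$ and $v^-\in C_j$. Its \emph{index vector} is then $\bfi(e):=\bfu_i-\bfu_j$, and it is a \emph{cross edge} if $i\ne j$. The \emph{imbalance} of $\cP$ is
\[
\bfb(\cP):=\sum_{i\in[m]}\bigl(|C_i^+|-|C_i^-|\bigr)\bfu_i .
\]
For a family of numbers $z=(z_{ij})_{i\ne j}$ put $\partial z:=\sum_{i\ne j}z_{ij}(\bfu_i-\bfu_j)$.

A \emph{path system} $\cF$ is a family of vertex-disjoint directed paths in $G$, where a single vertex counts as a path. Let $\bfi(\cF)$ be the sum of the index vectors of its edges. An element of $X$ is \emph{free} if no edge of $\cF$ covers it in $B$. Note that $\bfi(\cF)=\bfb(\cP)$ if and only if every part has equally many free elements in $V^+$ and in $V^-$.

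A path from $u$ to $v$ has \emph{link} $\{i,j\}$ if $u^-\in C_i$ and $v^+\in C_j$. We call $\cF$ \emph{connecting} if the links of its paths form a connected graph on the whole of $[m]$.

From now on we set
\[
c:=1/3000\qquad\text{and}\qquad K:=\lfloor n^{1/2000}\rfloor,
\]
so that $d\ge n^{1-c}$ implies $4n/d\le K$ for large $n$.

\begin{lemma}\label{lem:partition}
There is a deterministic polynomial-time algorithm which, given a $d$-regular digraph $G$ on $n$ vertices with $n$ sufficiently large and $d\ge n^{1-c}$, finds a partition $\cP=\{C_1,\dots,C_m\}$ of $X$, integers $z_{ij}\ge0$ and matchings $N_{ij}$ in $B$ $(i\ne j)$ such that
\begin{enumerate}[label=$(\arabic*)$]
\item $m\le 4n/d$, and $|C_i^+|\ge d/5$ for all $i$;
\item $\partial z=\bfb(\cP)$ and $\sum z_{ij}\le d/20$;
\item $N_{ij}$ consists of at least $9m^2z_{ij}$ edges of type $(i,j)$;
\item if $Y\subseteq X$ has at most $4m^2$ elements outside $\bigcup V(N_{ij})$, and $|C_i^+\setminus Y|=|C_i^-\setminus Y|$, then $B[C_i\setminus Y]$ is flexible.
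\end{enumerate}
\end{lemma}

By (2), the imbalance is removed by taking $z_{ij}$ edges of each type $(i,j)$. By (3), these edges are robust: they can be chosen after a small path system has been fixed. By (4), every such choice leaves the parts usable.

\subsection{Solubility and the structural theorem}

The vectors that robust edges can supply form the set
\[
L(z):=\{\partial z' : z'_{ij}\in\mathbb Z,\ 0\le z'_{ij}\le z_{ij}\}.
\]
It takes the place of the robust edge-lattice of~\cite{GH}. A \emph{$q$-solution} for $(\cP,z)$ is a connecting path system $\cF$ with at most $q$ vertices such that $\bfb(\cP)-\bfi(\cF)\in L(z)$. We call $(\cP,z)$ \emph{$q$-soluble} if it has a $q$-solution.

\begin{theorem}[Structural Theorem]\label{thm:structure}
Let $G$, $\cP$ and $z$ be as in Lemma~\ref{lem:partition}. Then $G$ is Hamiltonian if and only if $(\cP,z)$ is $2m^2$-soluble.
\end{theorem}

\section{Highlights of the proof: a comparison with earlier methods}

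The partitions in~\cite{KLOS,PS,LPY} use a hierarchy of constants to make the density of cross edges much smaller than the expansion inside the parts. Balancing then does no harm to the parts. However, the parameters deteriorate at each split, and there may be about $n/d$ splits. This rules out degrees such as $n^{1-c}$.

We use a single threshold for all splits, so the cross edges may outweigh the expansion. To compensate, we sort each vertex by the parts in which it has many neighbours, and send it to one of them at random, in proportion to its degrees. Regularity ensures that each new part carries an almost doubly stochastic matrix, and the spectral gap survives the sampling. A flow argument then makes the balance exact.

The second difficulty is the size of a solution. In~\cite{GH}, a solution is shortened by deleting edges whose index vectors sum to zero in a finite coset group. Here, deleting a zero-sum set of edges may destroy connectivity, and connectivity is not even monotone in the set of edges kept. We certify it instead by a determinant of order $m-1$ over $\mathbb F_2$. The parity argument behind the Chevalley--Warning theorem (used for graphs by Alon, Friedland and Kalai~\cite{AFK}) shows that among any $m$ disjoint zero-sum sets, some nonempty subfamily can be deleted safely. A minimal zero-sum set has at most $m$ edges, which gives the bound $O(m^2)$.

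\section{Proof of Theorem~\ref{thm:main}}

Digraphs of bounded order are handled by brute force. Otherwise we apply Lemma~\ref{lem:partition} and put $s:=2m^2$. By Theorem~\ref{thm:structure}, it remains to search for an $s$-solution.

We use colour-coding~\cite{AYZ}. In time $2^{O(s)}n^{O(1)}$ one can list colourings $V\to[s]$ such that every set of at most $s$ vertices receives distinct colours in one of them~\cite{NSS}. For each colouring, we grow a path system with distinct colours one vertex at a time. A step extends the current path by an edge, or closes it, or starts a new path. We record only
\begin{itemize}
\item the set of colours used and the index vector of the edges used;
\item the partition of $[m]$ into components of the links of the closed paths;
\item for the current path, if there is one, its last vertex and the part containing the minus copy of its first vertex.
\end{itemize}
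These data determine the possible steps and their effect. There are $O(2^s(2s+1)^mm^{m+1}n)=2^{O(m^2)}n$ states, so all reachable states can be found in time $2^{O(m^2)}n^{O(1)}$. For each state with no current path and just one component, a maximum flow computation tests whether $\bfb(\cP)$ minus the recorded vector lies in $L(z)$. Since $m\le4n/d$, the theorem follows.\qed

\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:tools} contains the tools we need. Lemma~\ref{lem:partition} is proved in Section~\ref{sec:partition} and Theorem~\ref{thm:structure} in Section~\ref{sec:structure}. The reductions and Corollary~\ref{cor} are proved in Section~\ref{sec:hard}.

\section{Useful tools}\label{sec:tools}

\subsection{Spectral gaps}

For a graph $J$ without isolated vertices, let $\lambda(J)$ be the second smallest eigenvalue of its normalized Laplacian. Equivalently, it is the largest $\lambda$ such that for every $f\colon V(J)\to\mathbb R$ there is $t\in\mathbb R$ with
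\begin{equation}\label{eq:poincare}
\lambda\sum_x\deg_J(x)(f(x)-t)^2\le\sum_{xy\in E(J)}(f(x)-f(y))^2 .
\end{equation}
We write $\sigma_2$ for the second largest singular value of a matrix. If $J$ is bipartite with at least two vertices in each class, then its biadjacency matrix with entries $(\deg_J(x)\deg_J(y))^{-1/2}$ on the edges has $\sigma_2=1-\lambda(J)$. Recall that $\sigma_2$ does not increase on multiplying by a matrix of operator norm at most $1$, and that a perturbation changes each singular value by at most its operator norm.

The \emph{conductance} of a cut $(S,S')$ is $e(S,S')/\min\{\operatorname{vol}S,\operatorname{vol}S'\}$, where the volume of a set is its degree sum. We use the algorithmic form of Cheeger's inequality (see~\cite{Chung}, and~\cite[Section 2.1]{PS}).

\begin{theorem}\label{thm:cheeger}
One can find in polynomial time a cut of $J$ of conductance at most $2\sqrt{\lambda(J)}$.
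\end{theorem}

\subsection{Flexible graphs}

An $N$-vertex digraph is a \emph{robust $(\nu,\tau)$-outexpander} if, for every vertex set $S$ with $\tau N\le|S|\le(1-\tau)N$, at least $|S|+\nu N$ vertices have at least $\nu N$ inneighbours in $S$. The following is a quantitative version of a theorem of K\"uhn, Osthus and Treglown~\cite{KOT}.

\begin{theorem}[Lo and Patel~\cite{LP}]\label{thm:LP}
Suppose $4(\log^2N/N)^{1/13}<\nu\le\tau\le\gamma/16<1/16$. Every robust $(\nu,\tau)$-outexpander on $N$ vertices with all in- and outdegrees at least $\gamma N$ is Hamiltonian.
\end{theorem}

\begin{lemma}\label{lem:flexible}
Let $n$ be large and $\eps:=K^{-13}$. Let $J$ be a bipartite graph with both classes of size $N$, where $1\le N\le n$. Suppose there is a matrix $P$ supported on $E(J)$, with entries in $[0,K^{42}/n]$, all row and column sums in $[1-\eps,1+\eps]$, and $\sigma_2(P)\le1-6\eps$. Then $J$ is flexible.
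\end{lemma}

\begin{proof}
Every vertex of $J$ has degree at least $(1-\eps)n/K^{42}$, so $N\ge n^{0.97}$. Put $\gamma:=K^{-42}/2$, $\tau:=K^{-43}$ and $\nu:=K^{-100}\ge n^{-0.05}$. These satisfy the inequalities of Theorem~\ref{thm:LP}. Fix a bijection between the classes. The resulting digraph has in- and outdegrees at least $\gamma N$, so it suffices to show that it is a robust $(\nu,\tau)$-outexpander.

Suppose not. Then there is a set $S$ of rows with $\tau N\le|S|\le(1-\tau)N$ such that the set $T$ of columns with at least $\nu N+1$ neighbours in $S$ has size less than $|S|+\nu N$. Write $P(S,T)$ for the sum of the entries in $S\times T$, and put $s:=|S|$ and $s':=N-s$. We have $P(S,T^c)\le N\cdot2\nu N\cdot K^{42}/n\le2K^{-58}N$. After adding columns to $T$, or removing fewer than $\nu N$ of them, we may assume that $|T|=s$ and
\[
P(S,T^c)\le2K^{-58}N+2\nu N\le\eps\tau N\le\eps\min\{s,s'\}.
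\]
The row and column sums now give
\[
P(S,T)\ge(1-2\eps)s,\qquad P(S^c,T^c)\ge(1-2\eps)s',\qquad P(S^c,T)\le3\eps\min\{s,s'\}.
\]
Compress $P$ to the orthonormal pairs $\one_S/\sqrt s,\ \one_{S^c}/\sqrt{s'}$ and $\one_T/\sqrt s,\ \one_{T^c}/\sqrt{s'}$. We obtain a $2\times2$ matrix with diagonal entries at least $1-2\eps$ and off-diagonal entries in $[0,3\eps]$. Hence $\sigma_2(P)\ge1-5\eps$, a contradiction.
\end{proof}

\subsection{Joining the parts}

The next lemma is a variant of the lemma on long cycles in~\cite[Section 4]{LPY}.

\begin{lemma}\label{lem:merge}
Let $G$ be a digraph, $\cP=\{C_1,\dots,C_m\}$ a partition of $X$, and $\cF$ a connecting path system. Let $A_i$ be the set of free elements of $C_i$. If every $B[A_i]$ is flexible, then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
Choose a perfect matching $M_i$ in each $B[A_i]$. Together with the edges of $\cF$, these form a cycle factor of $G$. For $i=1,\dots,m$ in turn, delete $M_i$ from the current factor. The cycles that met $M_i$ break into paths. Each path starts at a vertex whose minus copy is in $A_i$ and ends at a vertex whose plus copy is in $A_i$, and this defines a bijection between $A_i^-$ and $A_i^+$. By flexibility, we can replace $M_i$ by a perfect matching of $B[A_i]$ that joins all these paths into one cycle. The other cycles do not change.

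Vertex sets of cycles only merge in this process. So at the end, for each $i$, all vertices with a copy in $A_i$ lie on one cycle $O_i$. A path of $\cF$ with link $\{i,j\}$ shows that $O_i=O_j$, and hence $O_1=\dots=O_m$. Every cycle of the factor has an edge outside $\cF$, so it is one of the $O_i$.
\end{proof}

\section{Proof of Lemma~\ref{lem:partition}}\label{sec:partition}

Throughout this section, \emph{vertex} means an element of $X$. The graph $B$ is $d$-regular, and $d\ge4n/K$.

\subsection{An initial partition}

\begin{claim}\label{clm:initial}
In polynomial time we can find a partition $Q_1,\dots,Q_m$ of $X$ with at most $K^{-3}d^2$ cross edges such that, for each $i$, we have $|Q_i|>d/2$, $\delta(B[Q_i])\ge d/K$ and $\lambda(B[Q_i])\ge K^{-10}/4$. In particular, $m\le4n/d\le K$.
\end{claim}

\begin{proof}
Start from the partition with one part. We maintain that all parts have more than $d/2$ vertices, so that there are fewer than $K$ of them, and that there are at most $tK^{-4}d^2$ cross edges after $t$ splits. Note that
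\begin{equation}\label{eq:gap}
d/(2K)\le|S|\le d/2\quad\text{implies}\quad e(S,X\setminus S)\ge|S|d/2>K^{-3}d^2 .
\end{equation}

As long as some vertex has more neighbours in another part than in its own, move it there. Each move reduces the number of cross edges, and by \eqref{eq:gap} no part can shrink to size $\lfloor d/2\rfloor$. When no move is possible, each vertex has at least $d/K$ neighbours in its own part.

Now apply Theorem~\ref{thm:cheeger} to each part. If all cuts returned have conductance greater than $K^{-5}$, we are done. Otherwise split one part $Q$ along a cut of conductance at most $K^{-5}$. This adds at most $K^{-5}nd\le K^{-4}d^2$ cross edges. Either side $S$ of the cut satisfies
\[
|S|(d/K-|S|)\le e(S,Q\setminus S)\le K^{-5}d|S|,
\]
so $|S|\ge d/(2K)$, and then $|S|>d/2$ by \eqref{eq:gap}. Return to the moves. There are at most $K$ splits in total.
\end{proof}

If $x\in Q_i$, we call $i$ the \emph{home} of $x$. Until the final partition is defined, types refer to $Q_1,\dots,Q_m$.

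\subsection{Sorting the vertices}

Put $\Lambda:=K^{40}$. Give colour $i$ to all edges inside $Q_i$. Then, as long as some vertex $x\notin Q_j$ has at least $d/\Lambda$ uncoloured edges to $Q_j$, give these edges colour $j$. The edges that remain uncoloured are called \emph{light}. Each vertex has fewer than $d/\Lambda$ light edges to each part.

Let $B_i$ be the graph formed by the edges of colour $i$, and let $N_i(x)$ and $d_i(x)$ be the neighbourhood and degree of $x$ in $B_i$. Every edge of $B_i$ has an end in $Q_i$.

\begin{claim}\label{clm:gap}
For every $i$ we have $\lambda(B_i)\ge K^{-12}$.
\end{claim}

\begin{proof}
Given $f$, let $E$ be the right-hand side of \eqref{eq:poincare} for $B_i$. By Claim~\ref{clm:initial}, there is $t$ with $d\sum_{y\in Q_i}(f(y)-t)^2\le4K^{11}E$. For each edge $xy$ of $B_i$ with $x\notin Q_i$, we have $y\in Q_i$ and $(f(x)-t)^2\le2(f(x)-f(y))^2+2(f(y)-t)^2$. Summing gives
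\[
\sum_xd_i(x)(f(x)-t)^2\le4K^{11}E+2E+8K^{11}E\le K^{12}E.\qedhere
\]
\end{proof}

For each vertex $x$, define a probability distribution $q_x$ on $[m]$ as follows. Let $q_x(j):=d_j(x)/d$ if $j$ is not the home of $x$, and put the remaining mass on the home. The mass at home is at least $1/K$, and the light edges contribute at most $K/\Lambda$ to it. Hence $q_x(i)>0$ exactly when $x\in V(B_i)$, and in that case
\begin{equation}\label{eq:q}
q_x(i)\ge\frac1\Lambda\qquad\text{and}\qquad1-K^{-38}\le\frac{d_i(x)}{d\,q_x(i)}\le1 .
\end{equation}

Let $d\ell_{ij}$ be the number of light edges of type $(i,j)$. The edges of $B_i$ contribute equally to the two sums below, so
\begin{equation}\label{eq:balance}
\sum_{x\in V^+}q_x(i)-\sum_{y\in V^-}q_y(i)=(\partial\ell)_i .
\end{equation}
Call a type $(i,j)$ \emph{significant} if $\ell_{ij}\ge K^{-2}$. The light edges of any one type form a bipartite graph of maximum degree less than $d/\Lambda$. By K\"onig's theorem, for each significant type we can fix a matching $N'_{ij}$ of at least $\Lambda\ell_{ij}$ such edges.

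\subsection{A random assignment}

Each vertex $x$ chooses $a_1(x)\in[m]$ according to $q_x$, and is \emph{marked} with probability $p:=K^{-14}$. All these choices are independent. Let $U$ be the set of marked vertices $x$ for which $a_1(x)$ is the home of $x$. Then $p/K\le\Pr[x\in U]\le p$. For a significant type, let $N_{ij}$ consist of the edges of $N'_{ij}$ with both ends in $U$. For other types put $N_{ij}:=\emptyset$.

For each $i$, and all $x,x'\in V(B_i)$ on the same side of $B$ (possibly equal), consider the sums
\begin{equation}\label{eq:sums}
\sum_{y\in N_i(x)}\frac{\one[a_1(y)=i]}{\Lambda q_y(i)},\qquad
\sum_{y\in N_i(x)}\frac{\one[a_1(y)=i,\ y\text{ marked}]}{\Lambda q_y(i)},\qquad
\sum_{y\in N_i(x)\cap N_i(x')}\frac{\one[a_1(y)=i]}{(\Lambda q_y(i))^2}.
\end{equation}

\begin{claim}\label{clm:random}
In deterministic polynomial time we can find an outcome such that
\begin{enumerate}[label=\textup{(R\arabic*)}]
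\item each sum in \eqref{eq:sums}, and each of the numbers $|a_1^{-1}(i)\cap V^\pm|$, is within $n^{0.6}$ of its expectation;
\item $|N_{ij}|\ge K^{10}\ell_{ij}/2$ for each significant type;
\item $\sum_{x\in Q_i^\pm\cap U}q_x(j)\le K^{-1}\sum_{x\in Q_i^\pm}q_x(j)$ for all $i\ne j$ and both signs.
\end{enumerate}
\end{claim}

\begin{proof}
Each of the $O(Kn^2)$ variables $Z$ in (R1) is a sum of at most $n$ independent variables with values in $[0,1]$. So $\mathbb E(Z-\mathbb EZ)^{30}=O(n^{15})$. For a significant type, $|N_{ij}|$ is a sum of independent indicators, with mean $\mu_{ij}\ge(p/K)^2\Lambda\ell_{ij}=K^{10}\ell_{ij}\ge K^8$. For each of the at most $2K^2$ conditions in (R3) with nonzero right-hand side, the ratio $R$ of the left-hand side to the right-hand side has mean at most $pK$. Therefore
\[
\Phi:=\sum_Z\frac{(Z-\mathbb EZ)^{30}}{n^{18}}+\sum_{(i,j)\text{ significant}}\frac{4(|N_{ij}|-\mu_{ij})^2}{\mu_{ij}^2}+\sum_RR
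\]
has expectation at most $O(K/n)+4K^{-6}+2K^{-11}<1$. Any outcome with $\Phi<1$ satisfies (R1)--(R3).

The function $\Phi$ is a polynomial of bounded degree, with rational coefficients, in the indicators of the choices. Its conditional expectations can thus be computed in polynomial time. We fix the choices one at a time without increasing them.
\end{proof}

\subsection{Exact balance}

Call a map $a\colon X\to[m]$ \emph{admissible} if $q_x(a(x))>0$ for all $x$ and every vertex of $U$ is sent to its home. Write $\bfb(a)$ for the imbalance of the partition into the sets $a^{-1}(i)$. Call an integer family $z$ \emph{admissible} if $0\le z_{ij}\le\lceil\ell_{ij}\rceil$ for significant types and $z_{ij}=0$ for the others. Both $a_1$ and $z^1:=(\lfloor\ell_{ij}\rfloor)$ are admissible.

\begin{claim}\label{clm:exact}
In polynomial time we can find admissible $a$ and $z$ such that $\bfb(a)=\partial z$, and $a$ differs from $a_1$ on at most $2K^2n^{0.6}$ vertices.
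\end{claim}

\begin{proof}
We first ignore the last requirement. Define distributions $q'_x$ as follows. For $x\in U$, put all the mass at home. For each $i\ne j$ and each sign, multiply the numbers $q_x(j)$, $x\in Q_i^\pm\setminus U$, by a common factor so that their sum becomes $\sum_{x\in Q_i^\pm}q_x(j)$. By (R3), the factor is at most $(1-1/K)^{-1}$. Since $q_x$ has mass at most $1-1/K$ away from home, we can complete $q'_x$ to a probability distribution by putting the rest at home. Then \eqref{eq:balance} also holds for $q'$.

Form a network on $X\cup[m]$ together with a source and a sink. It has arcs of capacity $1$ from the source to each $x\in V^+$ and from each $y\in V^-$ to the sink. It has arcs $x\to i$ and $i\to y$ of capacity $1$ whenever $i$ is an admissible value at $x$ or $y$, respectively. Finally, it has an arc $i\to j$ of capacity $\lceil\ell_{ij}\rceil$ for all $i\neq j$ in $[m]$.

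By \eqref{eq:balance}, $q'$ and $\ell$ give a flow of value $n$. The arcs $i\to j$ of insignificant types carry less than $1$ in total. After deleting them, the maximum flow is an integer greater than $n-1$, and so is still $n$. An integral maximum flow gives admissible $a_0$ and $z^0$ with $\bfb(a_0)=\partial z^0$.

By (R1) and \eqref{eq:balance}, the vector $\bfw:=\bfb(a_1)-\partial z^1$ has $\|\bfw\|_1\le3Kn^{0.6}$. One passes from $(a_1,z^1)$ to $(a_0,z^0)$ by elementary changes: reassigning a vertex from its $a_1$-value to its $a_0$-value, or moving one coordinate of $z$ one step towards $z^0$. Each change subtracts some vector $\bfu_i-\bfu_j$ from $\bfb(a)-\partial z$. Represent it by an arc from $i$ to $j$.

The vectors of all these arcs sum to $\bfw$. After repeatedly discarding directed cycles, the remaining arcs form $\|\bfw\|_1/2$ paths, each with fewer than $K$ arcs. Carrying out only these changes gives the required $a$ and $z$.
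\end{proof}

Let $\cP$ consist of the sets $C_i:=a^{-1}(i)$. We have
\[
\sum_{x\in V^+}q_x(i)\ge\frac{e(B[Q_i])}{d}\ge\frac d4-K^{-3}d,
\]
so (R1) and Claim~\ref{clm:exact} give (1). Item (2) holds because $\sum z_{ij}\le K^{-3}d+K^2$. The vertices of $U$ are at home, so the edges of $N_{ij}$ have type $(i,j)$ with respect to $\cP$ as well. For significant types we have $z_{ij}\le\lceil\ell_{ij}\rceil\le2K^2\ell_{ij}$, and so (R2) gives (3).

\subsection{Flexibility}

It remains to prove (4). Fix $i$ and $Y$ as in (4). Write $A:=C_i\setminus Y$, $A_1:=a_1^{-1}(i)$ and $q_x:=q_x(i)$. Both sets lie in $V(B_i)$. Moreover, $A$ arises from $A_1$ by deleting some marked vertices, and then adding or deleting at most $2K^2n^{0.6}+4m^2\le n^{0.61}$ vertices.

Define matrices with rows $V(B_i)^+$ and columns $V(B_i)^-$, supported on $E(B_i)$, by
\[
M(x,y):=\frac1{d\sqrt{q_xq_y}}\qquad\text{and}\qquad P(x,y):=\frac1{d\,q_xq_y}.
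\]
Let $P[A]$ be the submatrix with rows $A^+$ and columns $A^-$. We check that it satisfies the hypotheses of Lemma~\ref{lem:flexible}. Each edge of $B_i$ has an end in $Q_i$, so the entries of $P$ are at most $K\Lambda/d\le K^{42}/n\le n^{-0.97}$.

\emph{Row and column sums.} Fix any row $x$ of $P$. The sum of $P(x,y)$ over $y\in A_1^-$ has expectation $d_i(x)/(dq_x)$. The sum over marked $y\in A_1^-$ has expectation at most $p$. These sums are $\Lambda/(dq_x)$ times the first two sums in \eqref{eq:sums}. By (R1), they are within $\Lambda^2n^{0.6}/d\le n^{-0.35}$ of their expectations. Using \eqref{eq:q}, we obtain
\[
\Bigl|\sum_{y\in A^-}P(x,y)-1\Bigr|\le K^{-38}+p+2n^{-0.35}+n^{0.61}n^{-0.97}\le K^{-13}.
\]
The same holds for columns. In particular, $A$ is nonempty.

\emph{The second singular value.} By \eqref{eq:q}, $M$ arises from the normalized biadjacency matrix of $B_i$ by multiplying rows and columns by factors at most $1$. So $\sigma_2(M)\le1-K^{-12}$ by Claim~\ref{clm:gap}.

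Let $D_+$ and $D_-$ be the diagonal matrices with entries $\one[x\in A_1]/q_x$, indexed by the rows and the columns respectively. Their entries are at most $\Lambda$ and have expectation $1$. The entries of $MD_-M^T$ and $M^TD_+M$ are $\Lambda^2d^{-2}(q_xq_{x'})^{-1/2}$ times the third sum in \eqref{eq:sums}. Hence (R1) gives
\[
\|MD_-M^T-MM^T\|\le\eta\quad\text{and}\quad\|M^TD_+M-M^TM\|\le\eta,\qquad\text{where }\eta:=\Lambda^3n^{1.6}/d^2 .
\]
Put $M_1:=D_+^{1/2}M$ and $M_2:=M_1D_-^{1/2}$. Then $\|M_1^TM_1-M^TM\|\le\eta$ and $\|M_2M_2^T-M_1M_1^T\|\le\Lambda\eta$. It follows that
\[
\sigma_2(M_2)^2\le\sigma_2(M)^2+2\Lambda\eta\le(1-K^{-12})^2+n^{-0.3}.
\]
The matrix $M_2$ is $P[A_1]$ padded with zeros, so the same bound holds for its submatrix $P[A\cap A_1]$. The remaining entries of $P[A]$ lie in at most $n^{0.61}$ rows and columns, so their squares sum to at most $n^{1.61-1.94}$. Therefore
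\[
\sigma_2(P[A])\le1-K^{-12}+2n^{-0.15}\le1-6K^{-13}.
\]
By Lemma~\ref{lem:flexible}, $B[A]$ is flexible. This completes the proof of Lemma~\ref{lem:partition}.\qed

\section{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}

Write $\bfb:=\bfb(\cP)$. In this section an edge of type $(i,j)$ is also viewed as an arc from $i$ to $j$ in a multidigraph on $[m]$, and loops count as cycles. A multidigraph in which each indegree equals the corresponding outdegree decomposes into cycles of length at most $m$.

\subsection{Proof of the forward implication}

Let $H$ be a Hamilton cycle of $G$. It is a perfect matching of $B$, so its index vectors sum to $\bfb$. Deleting a nonempty set of edges from $H$ leaves a path system covering $V$.

\begin{claim}\label{clm:start}
We can delete edges from $H$ so as to obtain a connecting path system $\cF_0$ with $\bfi(\cF_0)=\bfb$.
\end{claim}

\begin{proof}
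To the arcs given by $H$, add $z_{ij}$ extra arcs from $j$ to $i$ for all $i\ne j$. Since $\partial z=\bfb$, the result decomposes into cycles. At least $|C_i^+|\ge d/5$ of them pass through $i$. At most $d/20$ cycles contain an extra arc, and at most $2m^4$ contain an edge whose type occurs fewer than $2m^2$ times in $H$. So for each $i$ there is a cycle through $i$ all of whose arcs have types occurring at least $2m^2$ times in $H$.

Each arc of each of these $m$ cycles makes one \emph{request} for two edges of its type. There are at most $m^2$ requests. List the edges of $H$ in order. Take the shortest initial segment that contains two edges of the type of an unserved request, serve that request with these two edges, discard the segment, and repeat. Each discarded segment has at most two edges of any type still requested, so all requests get served.

Delete the chosen edges from $H$ to obtain $\cF_0$. Their index vectors sum to zero, so $\bfi(\cF_0)=\bfb$. The two edges serving a request of type $(i,j)$ are consecutive among the deleted edges, and the path between them has link $\{i,j\}$. Thus the type of every deleted edge is also a link.

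Going around $H$, the links and the types of the deleted edges form a closed walk on $[m]$. It visits every element of $[m]$, by the choice of the cycles. Hence $\cF_0$ is connecting.
\end{proof}

The next claim is the reason why solutions are small.

\begin{claim}\label{clm:parity}
Let $\cF$ be a connecting path system, and let $Z_1,\dots,Z_m$ be disjoint sets of its edges. Then there is a nonempty $I\subseteq[m]$ such that deleting the edges of $\bigcup_{t\in I}Z_t$ from $\cF$ leaves a connecting path system.
\end{claim}

\begin{proof}
We work in the space $W$ of even-weight vectors in $\mathbb F_2^m$, which has dimension $m-1$. For a path $P$ with link $\{i,j\}$, put $\bfw(P):=\bfu_i+\bfu_j\in W$. A path system is connecting if and only if the vectors of its paths span $W$. Choose paths $P_1,\dots,P_{m-1}$ of $\cF$ whose vectors form a basis of $W$.

Given $y\in\mathbb F_2^m$, delete all sets $Z_t$ with $y_t=1$. Then $P_s$ breaks into paths whose vectors sum to
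\[
\bfw_s(y):=\bfw(P_s)+\sum_{t\in[m]}y_t\sum_{e\in Z_t\cap E(P_s)}\bfi(e)\pmod2 .
\]
Let $h(y)$ be the determinant of $\bfw_1(y),\dots,\bfw_{m-1}(y)$ with respect to our basis. This is a polynomial of degree at most $m-1$ in $m$ variables. Each of its monomials misses a variable, so $\sum_{y\in\mathbb F_2^m}h(y)=0$. Since $h(0)=1$, there is $y\ne0$ with $h(y)=1$. For this $y$, the vectors of the new paths span $W$.
\end{proof}

Consider all connecting path systems $\cF$ with $\bfb-\bfi(\cF)\in L(z)$. One exists by Claim~\ref{clm:start}. Choose one with the fewest edges, and write $\bfb-\bfi(\cF)=\partial z'$ with $0\le z'\le z$. Then $\bfi(\cF)=\partial(z-z')$. So the arcs given by $\cF$, together with $z_{ij}-z'_{ij}$ extra arcs from $j$ to $i$ for all $i\ne j$, decompose into cycles.

Suppose that $m$ of these cycles contain edges of $\cF$. By Claim~\ref{clm:parity}, we can delete from $\cF$ the edges of a nonempty subfamily of them and remain connecting. Increase $z'_{ij}$ by the number of extra arcs from $j$ to $i$ in this subfamily. This preserves both $z'\le z$ and $\bfb-\bfi(\cF)=\partial z'$, contradicting the choice of $\cF$.

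Hence $\cF$ has at most $m(m-1)$ edges. Keep its nontrivial paths, and at most $m-1$ single-vertex paths that are needed to connect $[m]$. The result has at most $2m(m-1)+m-1\le2m^2$ vertices, and is the required solution.\qed

\subsection{Proof of the backward implication}

Let $\cF$ be a $2m^2$-solution, with $\bfb-\bfi(\cF)=\partial z'$ and $0\le z'\le z$. We choose $z'_{ij}$ edges from each $N_{ij}$ so that, as edges of $G$, they are vertex-disjoint from each other and from $\cF$.

Do this greedily, treating the types in increasing order of $z_{ij}$. When an edge of type $(i,j)$ is needed, we have $z_{ij}\ge1$, and at most $2m^2+2m^2z_{ij}\le4m^2z_{ij}$ vertices of $G$ are in use. Each of them lies in at most two edges of $N_{ij}$. By Lemma~\ref{lem:partition}~(3), an edge is available.

Adding the chosen edges as new paths gives a connecting path system $\cF^*$ with $\bfi(\cF^*)=\bfb$. So in each part the free elements are split equally between $V^+$ and $V^-$. The edges of $\cF^*$ cover at most $4m^2$ elements of $X$ outside $\bigcup V(N_{ij})$. By Lemma~\ref{lem:partition}~(4), the free elements of each part induce a flexible graph, and Lemma~\ref{lem:merge} gives a Hamilton cycle.\qed

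\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

By the standard reduction (see~\cite{Tovey}), we may assume that there are $O(N)$ variables, that each occurs at most three times, and that each clause has two or three literals on distinct variables. Add unused variables so that their number is $r^2$, where $r=O(\sqrt N)$, and split them into $r$ groups of size $r$. Put $t:=6r$ and let $d\ge10t$.

\subsection{The construction}

We first build the double $B$, whose vertices we call \emph{slots}. Afterwards we pair plus slots with minus slots to form the vertices of $G$.

The parts are $L_1,\dots,L_{2r}$ and $D_1,\dots,D_t$. Each $L_j$ starts as a complete bipartite graph with $d$ plus slots and $d$ minus slots. Each $D_j$ starts as the double of a complete digraph on $d+1$ vertices, so its slots are already paired. Add the following cross edges, using new slots each time.
\begin{itemize}
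\item For each variable $x$ in group $i$, take slots $a_{x,h}\in L_{2i-1}^+$ and $b_{x,h}\in L_{2i}^-$ for $h\in\mathbb Z_6$. Add the \emph{false matching} $\{a_{x,h}b_{x,h}\}_h$ and the \emph{true matching} $\{a_{x,h}b_{x,h+1}\}_h$. They form a $12$-cycle and are its only perfect matchings.
\item For each $i<r$, add a matching of $2t$ edges from $L_{2i}^+$ to $L_{2i+1}^-$.
\item For each $j\in[t]$, add two edges from $L_{2r}^+$ to $D_j^-$ and two from $D_j^+$ to $L_1^-$. Their four ends in $D_j$ belong to four different vertices.
\end{itemize}

In each part, equally many cross edges leave and enter. Pair them up, and for each pair delete the edge from the tail of the leaving edge to the head of the entering edge. In each part either these tails or these heads are all distinct, so the deleted edges are distinct. Now $B$ is $d$-regular.

Number the occurrences of each variable $x$ by elements $p\in\{0,1,2\}$. Represent occurrence $p$ by the edge $a_{x,2p}b_{x,2p}$ if the literal is $x$, and by $a_{x,2p}b_{x,2p+1}$ if it is $\neg x$. These edges are pairwise disjoint. Each lies in the matching for the truth value that makes its literal false. For each clause, order its edges cyclically and pair the head of each with the tail of the next. We call the resulting vertices \emph{clause vertices}.

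Pair the remaining slots of $L_1,\dots,L_{2r}$ so that
\begin{itemize}
\item every pair has one slot in a part of odd index and one in a part of even index;
\item only clause vertices have both slots on cross edges;
\item for each $j<2r$, some vertex has one slot in $L_j$, one in $L_{j+1}$, and neither on a cross edge.
\end{itemize}
This can be done greedily, since at most $2t\le d/5$ slots on each side of a part lie on cross edges. No edge joins two paired slots. We obtain a $d$-regular digraph $G$ on $2rd+t(d+1)\le9rd$ vertices.

\subsection{Correctness}

Suppose that $H$ is a Hamilton cycle of $G$. Each part has equally many plus and minus slots, so $H$ has equally many cross edges entering and leaving it. Thus the number of edges of $H$ from $L_j^+$ to $L_{j+1}^-$ does not depend on $j$, and equals the number of edges of $H$ entering the parts $D_1,\dots,D_t$. This number is at least $t$, since $H$ must enter each of these parts.

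The cross edges from $L_{2i-1}^+$ have only $t$ different tails. So $H$ contains a perfect matching of each $12$-cycle, which defines a truth assignment. A false clause would give a cycle of length at most three inside $H$. Hence the assignment is satisfying.

Conversely, take a satisfying assignment. Select the corresponding matching for each variable, $t$ edges from $L_{2i}^+$ to $L_{2i+1}^-$ for each $i<r$, and one edge entering and one leaving each $D_j$. These form a matching in $B$.

A directed cycle of selected edges could only use clause vertices. Of the two cross edges leaving a clause vertex, only the one representing an occurrence ends at a clause vertex. Such a cycle would therefore consist of all the edges of one clause, and that clause would be false. So the selected edges, with all other vertices as trivial paths, form a path system.

This system is connecting. Single vertices provide links between $L_j$ and $L_{j+1}$, and the selected edge entering $D_j$ is a path linking $D_j$ to one of $L_1,\dots,L_{2r}$. In each part, the free slots induce a bipartite graph with classes of equal size $s\ge d-t$ and minimum degree at least $s-2$. Any identification of the classes gives a digraph with in- and outdegrees at least $s-3\ge s/2$, which is Hamiltonian by Ghouila-Houri's theorem~\cite{GhH}. So these graphs are flexible, and $G$ is Hamiltonian by Lemma~\ref{lem:merge}.\qed

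\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) and the second half of (3) follow from Theorem~\ref{thm:main}. For (2), apply Theorem~\ref{thm:hard} with $d=2^{\lceil2(C\sqrt N)^{1/\beta}\rceil}$, for $N$ large. Then $n/d\le C\sqrt N\le(\log n)^\beta$ and $n=2^{O(N^{1/(2\beta)})}$. For the first half of (3), we may assume $\eps\le1$ and take $d=\lceil(C\sqrt N)^{1/\eps}\rceil$. Then $n/d\le n^\eps$ and $n=N^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:graphs}]
Let $J$ be obtained from $K_{d+2}$ by deleting the edges of a triangle and of a perfect matching on the other $d-1$ vertices. Replace each vertex of the cubic graph by a copy of $J$, and attach its three edges to the three vertices of degree $d-1$. The result is $d$-regular.

A Hamilton cycle of the new graph uses exactly two of the three edges leaving each copy, so it contracts to a Hamilton cycle of the cubic graph. Conversely, $\delta(J)=d-1\ge(|V(J)|+1)/2$, so by Ore's theorem~\cite{Ore} any two vertices of $J$ are joined by a Hamilton path. Thus every Hamilton cycle of the cubic graph extends to one of the new graph.
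\end{proof}

\end{document}
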